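\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\0}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\VC}{\mathsf{VC}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\te}{\tilde{e}}
\renewcommand{\epsilon}{\varepsilon}
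\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Sunflowers with many petals]{Sunflowers with Many Petals in Set Systems of Bounded VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $r$-sunflower consists of $r$ distinct sets, any two of which have the same intersection. We prove that a family of more than $(r+Cd^{15})^\ell$ sets of size at most $\ell$ with VC-dimension at most $d$ contains an $r$-sunflower, where $C$ is an absolute constant. Since $(r-1)^\ell$ sets do not suffice, this determines the base of the exponential up to an additive term that depends on neither $r$ nor $\ell$. Balogh, Bernshteyn, Delcourt, Ferber, and Pham obtained the base $O(r(\log d+\log^*\ell))$, and Shangguan improved it to $O(r\log d)$. Our main step is to show that a $\kappa$-spread family of VC-dimension at most $d$ has $\kappa-O(d^{15})$ pairwise disjoint members. In that statement a polynomial dependence on $d$ is necessary.
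\end{abstract}

\maketitle

\section{Introduction}

Throughout, set systems are finite, and $d,\ell\geq1$ and $r\geq2$ are integers. Distinct sets $A_1,\ldots,A_r$ form an \textbf{$r$-sunflower} if every two of them meet in one and the same set, called the \textbf{kernel}. A family is \textbf{$\ell$-bounded} if none of its members has more than $\ell$ elements, and $f_r(\ell)$ stands for the largest size of an $\ell$-bounded family without an $r$-sunflower. Erd\H{o}s and Rado \cite{ER} showed that $f_r(\ell)^{1/\ell}$ lies between $r-1$ and $O(r\ell)$, and conjectured that it is bounded by a function $K(r)$ of $r$ alone. The spread method of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}, as refined by Bell, Chueluecha, and Warnke \cite{BCW}, gives the bound $O(r\log\ell)$ for $\ell\geq2$. As reported in \cite{CDF}, a recent preprint of OpenAI proves the conjecture. We have not seen that preprint and do not know which function $K(r)$ it yields; nothing below depends on it. In the regime where $\ell$ is fixed and $r\to\infty$, Kostochka, R\"odl, and Talysheva \cite{KRT} proved that $f_r(\ell)=(1+o(1))r^\ell$.

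A family $\cH$ \textbf{shatters} a set $Y$ if each subset of $Y$ has the form $A\cap Y$ with $A\in\cH$. The \textbf{VC-dimension} $\VC(\cH)$ is the size of a largest shattered set. Fox, Pach, and Suk \cite{FPS} initiated the study of sunflowers in families of bounded VC-dimension, and their bound was later improved as follows.

\begin{theo}[Balogh--Bernshteyn--Delcourt--Ferber--Pham {\cite[Theorem 1.2]{BBDFP}}]\label{theo:BBDFP}
For some universal constant $C$ and all $d\geq2$, every $\ell$-bounded family $\cH$ with $\VC(\cH)\leq d$ and $|\cH|^{1/\ell}\geq Cr(\log d+\log^*\ell)$ contains an $r$-sunflower.
\end{theo}

Here $\log^*$ is the iterated logarithm. Ge, Wang, Xu, and Zhao \cite{GWXZ} obtained a base that is independent of $\ell$, and Shangguan showed that the term $\log^*\ell$ can simply be deleted.

\begin{theo}[Shangguan {\cite[Corollary 5.1]{Sha}}]\label{theo:Sha}
For some universal constant $C$, every family $\cH$ of $\ell$-element sets with $\VC(\cH)\leq d$ and $|\cH|^{1/\ell}>Cr\log(d+1)$ contains an $r$-sunflower.
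\end{theo}

This leaves a factor of order $\log d$ between the upper bound on the base and the lower bound $r-1$. We show that the VC-dimension costs only an additive term.

\begin{theo}[Main result: an additive sunflower lemma]\label{theo:main}
There is a universal constant $C>0$ such that every $\ell$-bounded family $\cH$ with $\VC(\cH)\leq d$ and
\[
|\cH|^{1/\ell}\,>\,r+Cd^{15}
\]
contains an $r$-sunflower.
\end{theo}

Theorem~\ref{theo:main} improves on Theorems~\ref{theo:BBDFP} and~\ref{theo:Sha} for every $\ell$ once $r$ exceeds a fixed polynomial in $d$. When $r$ is small compared to $d$, Theorem~\ref{theo:Sha} remains the better bound. Taking $d=\ell$ gives $f_r(\ell)\leq(r+C\ell^{15})^\ell$ for arbitrary families, which sharpens the theorem of Kostochka, R\"odl, and Talysheva. We have not tried to optimize the exponent $15$.

For fixed $d$, only the value of the additive constant can be improved. The root-to-leaf paths of a complete $(r-1)$-ary tree give $(r-1)^\ell$ sets with VC-dimension at most $1$ and no $r$-sunflower \cite{FPS}, and this is optimal for $d=1$ \cite[Theorem 1.4]{BBDFP}. For $d\geq2$ and $r\geq3$, the base exceeds $r-1$ by at least a constant. Indeed, Abbott, Hanson, and Sauer \cite{AHS} found a graph with at least $r^2-3r/2\geq(r-9/10)^2$ edges and no $r$-sunflower. Start with one copy of it, assign a new disjoint copy to each edge, and continue until there are $\ell/2$ generations, where $\ell$ is even. The unions of the resulting chains of edges form a family with at least $(r-9/10)^\ell$ members, VC-dimension at most $2$, and no $r$-sunflower; this is the standard product construction (see \cite{FPS}). Thus, for each fixed $d\geq2$, the optimal base is $r-1+\Theta_d(1)$.

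We deduce Theorem~\ref{theo:main} from a result about matchings. A random set $A$ is \textbf{$\kappa$-spread} if $\P[S\subseteq A]\leq\kappa^{-|S|}$ for every set $S$. A family is $\kappa$-spread if some $\kappa$-spread random set takes all its values in it. Such a family has a fractional matching of size $\kappa$. We show that it has an integral matching of nearly the same size.

\begin{theo}[Matchings in spread families of bounded VC-dimension]\label{theo:match}
There is a universal constant $C>0$ such that every $\kappa$-spread family $\cH$ of nonempty sets with $\VC(\cH)\leq d$ has at least $\kappa-Cd^{15}$ pairwise disjoint members.
\end{theo}

The error term is optimal up to the exponent.

\begin{theo}[A linear loss is necessary]\label{theo:lower}
For every $d\geq4$ and every sufficiently large integer $\kappa$, there is a $\kappa$-spread family of nonempty sets of size at most $d$ that has at most $\kappa-\lfloor d/4\rfloor$ pairwise disjoint members.
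\end{theo}

We could not decide whether the term $Cd^{15}$ in Theorem~\ref{theo:main} can be replaced by an absolute constant. This would be a strong form of the Erd\H{o}s--Rado conjecture, and by Theorem~\ref{theo:lower} it cannot be obtained by improving Theorem~\ref{theo:match} alone.

To prove Theorem~\ref{theo:match}, we build a matching in rounds by a weighted random greedy process. This goes back to R\"odl's nibble \cite{Rodl} and its fractional version due to Kahn \cite{Kahn}; see \cite{Vu,GK} for bounds that exploit higher codegrees. Random fluctuations of the degrees make such a process lose an amount that grows with $\kappa$. We therefore reweight the remaining sets after each round, in the spirit of regularity boosting in design theory \cite{GKLO}. In our generality, reweighting cannot remove every error. It fails in the directions $w$ for which $\sum_{v\in A}w(v)$ is almost constant. However, these directions span a space of bounded dimension, and the errors that the process makes along them decay geometrically from round to round. This is why the total loss does not depend on $\kappa$.

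We prove Theorem~\ref{theo:match} in \S\ref{sec:match} and derive Theorem~\ref{theo:main} from it in \S\ref{sec:main}. The construction for Theorem~\ref{theo:lower} is given in \S\ref{sec:lower}.

\section{Matchings in low-dimensional families: Proof of Theorem~\ref{theo:match}}\label{sec:match}

\subsection{Preliminaries}\label{subsec:prelim}

We use three standard facts.
\begin{itemize}
\item The Sauer--Shelah lemma \cite{Sauer,Shelah}: if $\VC(\cH)\leq d$, then for every set $Y$ there are at most $(|Y|+1)^d$ distinct sets $A\cap Y$ with $A\in\cH$.
\item Azuma's inequality: a martingale $0=M_0,\ldots,M_t$ with increments bounded by $c$ satisfies $\P[\max_j|M_j|>x]\leq2\exp(-x^2/(2tc^2))$.
\item A form of Ky Fan's minimum principle: if $H$ is positive semidefinite and the Gram matrix of $z_1,\ldots,z_j$ has all eigenvalues at least $c>0$, then the $j$ smallest eigenvalues of $H$ sum to at most $c^{-1}\sum_i\ip{z_i}{Hz_i}$.
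\end{itemize}

Until the end of \S\ref{subsec:iteration}, we fix a ground set $X$ and an integer $k\geq1$. A \textbf{measure} $\mu$ assigns a weight $\mu_B\geq0$ to each nonempty $B\subseteq X$ with $|B|\leq k$. The unit mass at $B$ is $\delta_B$. We write $\mu(f)\defeq\sum_B\mu_Bf(B)$ and $\mu[S]\defeq\mu(\chi_S)$, where $\chi_S(B)$ indicates that $S\subseteq B$. In particular, $\mu[\0]$ is the total mass. We omit the braces around singletons. Set
\[
\Lambda\,\defeq\,C_0k^{13}\qquad\text{and}\qquad N_*\,\defeq\,C_1k^{15},
\]
where $C_0$ is a large absolute constant and $C_1$ is large in terms of $C_0$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $C_0$ or $C_1$.

A \textbf{state} $(N,\mu,T)$ consists of a positive integer $N$, a probability measure $\mu$, and a set $T\subseteq X$. Informally, $N$ sets remain to be chosen, and they should cover $T$. Define the \textbf{error vector} $e\in\R^T$ and two numbers by
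\[
e(v)\,\defeq\,N\mu[v]-1,\qquad E\,\defeq\,\sqrt N\,\|e\|,\qquad\eta\,\defeq\,N^{-1/4},
\]
where $\|\cdot\|$ is the Euclidean norm. The state is \textbf{$L$-regular} if
\[
\mu[S]\leq(L/N)^{|S|}\ \text{ for all }S,\qquad N\mu[v]\leq L/4\ \text{ for all }v\notin T,\qquad\|e\|_\infty\leq\eta.
\]
In the rest of this subsection and in \S\S\ref{subsec:greedy}--\ref{subsec:reweight}, $(N,\mu,T)$ is an $L$-regular state with $2\leq L\leq4$ and $N\geq N_*$. Note that $k^3\eta\leq C_1^{-1/4}$ and $|T|\leq2kN$.

For $w\in\R^T$, put $w(B)\defeq\sum_{v\in B\cap T}w(v)$. Let $G$ be $N$ times the covariance matrix of the functions $(\chi_v)_{v\in T}$ under $\mu$. Then $\|w\|_G^2\defeq\ip{w}{Gw}$ is $N$ times the variance of $w(B)$. Regularity gives
\begin{equation}\label{eq:G}
G=\diag(1+e)+K,\qquad K_{uv}=N\mu[\{u,v\}]\,\one\{u\neq v\}-N\mu[u]\mu[v]=O(1/N).
\end{equation}
Let $0\leq\sigma_1\leq\sigma_2\leq\cdots$ be the eigenvalues of $G$, and let $m$ be the number of them that are at most $3/4$. Choose corresponding orthonormal eigenvectors $w_1,\ldots,w_m$, and let $\cW$ be their span. The functions $\phi_i(B)\defeq w_i(B)-\mu(w_i)$ are orthogonal in $L^2(\mu)$, and $\mu(\phi_i^2)=\sigma_i/N$. Finally, put
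\[
V_j\,\defeq\,N\min\{\sigma_1+\cdots+\sigma_j,\ 1/2\},
\]
with $V_0\defeq0$ and $V_j\defeq N/2$ for $j>|T|$. Let $a$ be the largest index with $V_a\leq\Lambda$, which exists because $\Lambda<N/2$.

\begin{lemma}\label{lemma:spectral}
The following statements hold.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item\label{sp:dim} $a\leq m=O(k^2)$.
\item\label{sp:sup} $\|w\|_\infty=O(\sqrt{k/N})\,\|w\|$ for all $w\in\cW$.
\item\label{sp:phi} $\sum_{i\leq m}\phi_i(B)^2=O(k^3/N)$ whenever $|B|\leq k$.
\item\label{sp:gap} If $a<m$, then $N\sigma_{a+1}=\Omega(V_{a+1}/k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_v$ be the row of $K$ indexed by $v$. For $i\leq m$ we have $(1+e(v)-\sigma_i)w_i(v)=-\ip{K_v}{w_i}$ and $1+e(v)-\sigma_i\geq1/5$. Bessel's inequality yields
\begin{equation}\label{eq:leverage}
\sum_{i\leq m}w_i(v)^2\,\leq\,25\|K_v\|^2\,=\,O(k/N).
\end{equation}
Summing over $v\in T$ gives $m=O(k^2)$, and $a\leq m$ because $V_{m+1}=N/2$. Parts \ref{sp:sup} and \ref{sp:phi} follow from \eqref{eq:leverage} by the Cauchy--Schwarz inequality and by the triangle inequality in $\R^m$, respectively. Part \ref{sp:gap} holds since $V_{a+1}\leq mN\sigma_{a+1}$.
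\end{proof}

\subsection{A random greedy process}\label{subsec:greedy}

Each round selects $t$ sets, where
\[
t\,\defeq\,\lfloor N/10\rfloor,\qquad N'\,\defeq\,N-t,\qquad\theta\,\defeq\,N'/N\,\in\,[0.9,\,0.91].
\]
A \textbf{continuation} is a tuple $(A_1,\ldots,A_t,\nu)$ in which $A_1,\ldots,A_t\in\supp\mu$ are pairwise disjoint and $\nu$ is a probability measure supported on the members of $\supp\mu$ that avoid every $A_j$. Given a continuation, we write $T'\defeq T\setminus(A_1\cup\cdots\cup A_t)$.

\begin{lemma}\label{lemma:greedy}
There is a random continuation $(A_1,\ldots,A_t,\nu)$ with the following properties, the first two of which hold for every outcome.
\begin{enumerate}[label={\normalfont(G\arabic*)}]
\item\label{G:upper} $\nu[S]\leq\big((1+O(\eta))L/N'\big)^{|S|}$ for all $S$, and $N'\nu[v]\leq N\mu[v]+O(\eta)$ for all $v$.
\item\label{G:pairs} $(N')^{|S|}\nu[S]=N^{|S|}\mu[S]+O(\eta)$ for all $S\subseteq T'$ with $|S|\leq2$.
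\item\label{G:var} For every function $f$,
\begin{align*}
\E\big(\nu(f)-\mu(f)\big)^2&=O(k^2/N)\,\mu(f^2),\\
\E\Big(\sum_{j\leq t}f(A_j)-t\mu(f)\Big)^2&=O(k^2N)\,\mu(f^2).
\end{align*}
\item\label{G:link} For every function $f$,
\[
\E\sum_{v\in T'}\big(N'\nu(f\chi_v)-N\mu(f\chi_v)\big)^2=O(k^3)\,\mu(f^2)+O(\eta^2)\sum_{v\in T}\big(N\mu(f\chi_v)\big)^2.
\]
\item\label{G:atoms} $\E\nu_B\leq1.01\mu_B$ for all $B$. The measure $x\defeq N'\nu+\sum_j\delta_{A_j}$ satisfies $\E x_B=O(N\mu_B)$, and $\E[x_Bx_{B'}]=O(N^2\mu_B\mu_{B'})$ whenever $B\cap B'=\0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define measures $\nu^0\defeq\mu,\nu^1,\ldots,\nu^t$. Put $N_j\defeq N-j$ and $\rho_j(S)\defeq N_j^{|S|}\nu^j[S]$. Call the time $j$ \textbf{good} if
\[
|\rho_j(\0)-1|\leq\eta,\qquad\rho_j(v)\leq1+10\eta\ \text{ for all }v,\qquad\rho_j(S)\leq2L^{|S|}\ \text{ for all }S.
\]
Time $0$ is good. At a good time $j<t$, draw $A_{j+1}$ from $\nu^j/\nu^j[\0]$. The conditional probability $q_j(S)$ that $A_{j+1}$ meets $S$ satisfies
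\begin{equation}\label{eq:q}
q_j(S)\,\leq\,(1+12\eta)|S|/N_j\,\leq\,2|S|/N.
\end{equation}
Set
\[
\nu^{j+1}_B\,\defeq\,\nu^j_B\cdot\frac{\one\{A_{j+1}\cap B=\0\}}{1-q_j(B)}.
\]
Let $\tau$ be the first time that is not good or equals $t$. We stop at time $\tau$ and put $\nu^j\defeq\nu^\tau$ for $j>\tau$. Each weight $\nu^j_B$ is a martingale. A set is \textbf{alive} at time $j\leq\tau$ if it avoids $A_1,\ldots,A_j$. If $S$ is not alive, then $\nu^j[S]=0$.

For $|S|\leq k$, a function $f$, and $j<\tau$, define
\[
D_j(S,f)\,\defeq\,\nu^{j+1}(f\chi_S)-\frac{\one\{A_{j+1}\cap S=\0\}}{1-q_j(S)}\,\nu^j(f\chi_S),
\]
and let $D_j(S,f)\defeq0$ for $j\geq\tau$. These are martingale differences, and they vanish when $A_{j+1}$ meets $S$. Let $h(B)$ indicate that $A_{j+1}$ meets $B\setminus S$. Comparing the coefficients of each $B$ in the two terms, we find that
\begin{equation}\label{eq:D}
|D_j(S,f)|\,\leq\,2\nu^j(|f|\chi_Sh)+O(k/N)\,\nu^j(|f|\chi_S).
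\end{equation}
Moreover, for $j<\tau$,
\begin{equation}\label{eq:hit}
\nu^j(\chi_Sh)\,\leq\sum_{v\in A_{j+1}\setminus S}\nu^j[S\cup\{v\}]\,\leq\,2k(L/N_j)^{|S|+1}.
\end{equation}

\medskip
\textbf{Step 1:} Concentration.
\medskip

By \eqref{eq:q}, $\nu^j\leq(1-2k/N)^{-t}\mu\leq3^k\mu$. Hence every $S$ with $\mu[S]<N^{-2k}$ has $\rho_j(S)\leq\eta$ at all times. Call the other sets \textbf{significant}. There are at most $2^kN^{2k}$ of them, since $\sum_S\mu[S]\leq2^k$, and they include $\0$ and the singletons in $T$. By \eqref{eq:D} and \eqref{eq:hit}, the martingale
\[
M_j(S)\,\defeq\,\sum_{i<j}(N_{i+1}/L)^{|S|}D_i(S,1)
\]
has increments $O(k/N)$. Let $\mathcal{E}$ be the event that $|M_j(S)|\leq\eta$ for all $j$ and all significant $S$. Azuma's inequality and $k^3\leq N^{1/5}$ give
\[
\P[\mathcal{E}]\,\geq\,1-2^{k+1}N^{2k}\exp\big(-\Omega(\sqrt N/k^2)\big)\,\geq\,0.999.
\]

Suppose that $\mathcal{E}$ holds. If $i<\tau$ and $S$ is alive at time $i+1$, then
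\[
\rho_{i+1}(S)\,=\,\frac{(1-1/N_i)^{|S|}}{1-q_i(S)}\,\rho_i(S)+L^{|S|}\big(M_{i+1}(S)-M_i(S)\big).
\]
Thus every significant $S$ that is alive at a time $j\leq\tau$ satisfies
\begin{equation}\label{eq:drift}
\bigg|\rho_j(S)-\rho_0(S)-\sum_{i<j}\rho_i(S)\Big(q_i(S)-\frac{|S|}{N_i}+O\Big(\frac{|S|^2}{N^2}\Big)\Big)\bigg|\,\leq\,\eta L^{|S|}.
\end{equation}
We now use \eqref{eq:q} and $\sum_{i<t}1/N_i\leq1/9$. The sum in \eqref{eq:drift} is zero for $S=\0$, at most $2\eta$ for $|S|=1$, and at most $3\eta|S|L^{|S|}$ in general. Therefore
\begin{equation}\label{eq:rho}
|\rho_j(\0)-1|\leq\eta,\qquad\rho_j(v)\leq\rho_0(v)+6\eta,\qquad\rho_j(S)\leq(1+4\eta|S|)L^{|S|}.
\end{equation}
These bounds are trivial for sets that are not significant or not alive. They show that time $\tau$ is good, so $\tau=t$.

Let $v\in T'$. If $\rho_i(v)\geq1-10\eta$ for all $i<j$, then $q_i(v)\geq(1-12\eta)/N_i$ for these $i$. The sum in \eqref{eq:drift} is then at least $-2\eta$, and so $\rho_j(v)\geq1-7\eta$. By induction,
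\begin{equation}\label{eq:tight}
\rho_j(v)=1+O(\eta)\ \text{ for }j\leq t,\qquad q_j(v)=1/N_j+O(\eta/N)\ \text{ for }j<t.
\end{equation}
For a pair $S=\{u,v\}\subseteq T'$ we get $q_j(S)=q_j(u)+q_j(v)-O(N^{-2})=2/N_j+O(\eta/N)$. Hence $\rho_t(S)=\rho_0(S)+O(\eta)$, by \eqref{eq:drift} if $S$ is significant and trivially otherwise.

Our random continuation is the process conditioned on $\mathcal{E}$, with $\nu\defeq\nu^t/\nu^t[\0]$. We have just verified \ref{G:upper} and \ref{G:pairs}. Conditioning increases the expectation of a nonnegative variable by a factor of at most $1/0.999$, so in the remaining steps we estimate expectations in the unconditioned process.

\medskip
\textbf{Step 2:} Second moments.
\medskip

Let $|S|\leq1$. By \eqref{eq:D}, \eqref{eq:hit}, and the Cauchy--Schwarz inequality,
\[
D_j(S,f)^2\,\leq\,O\big(k/N^{|S|+1}\big)\,\nu^j(f^2\chi_Sh)+O\big(k^2/N^{|S|+2}\big)\,\nu^j(f^2\chi_S)
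\]
for $j<\tau$. Each $h(B)$ has conditional mean at most $2k/N$, and $\E\nu^j=\mu$. Consequently,
\begin{equation}\label{eq:qv}
\sum_{j<t}\E D_j(S,f)^2\,=\,O\big(k^2/N^{|S|+1}\big)\,\mu(f^2\chi_S).
\end{equation}

In proving \ref{G:var} we may assume that $\mu(f)=0$. Then \eqref{eq:qv} with $S=\0$ gives $\E[\nu^j(f)^2]=O(k^2/N)\mu(f^2)$ for all $j$, which implies the first bound. For the second, write
\[
\sum_{j<\tau}f(A_{j+1})\,=\,\sum_{j<\tau}\Big(f(A_{j+1})-\frac{\nu^j(f)}{\nu^j[\0]}\Big)+\sum_{j<\tau}\frac{\nu^j(f)}{\nu^j[\0]}.
\]
The first sum on the right is a martingale with second moment $O(N)\mu(f^2)$. The second has second moment $O(k^2N)\mu(f^2)$ by the triangle inequality in $L^2$.

For \ref{G:link}, put $\pi_j(v)\defeq\prod_{i<j}(1-q_i(v))$ and $Z_v\defeq\sum_{j<\tau}\pi_{j+1}(v)D_j(\{v\},f)$. The coefficient $\pi_{j+1}(v)\leq1$ is known at time $j$, so \eqref{eq:qv} gives
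\[
\sum_v\E Z_v^2\,=\,O(k^2/N^2)\sum_v\mu(f^2\chi_v)\,=\,O(k^3/N^2)\,\mu(f^2).
\]
If $\mathcal{E}$ holds and $v\in T'$, the sum defining $Z_v$ telescopes to $\pi_t(v)\nu^t(f\chi_v)-\mu(f\chi_v)$. Also $\pi_t(v)=(1+O(\eta))\theta$ by \eqref{eq:tight}. Hence $N'\nu(f\chi_v)=(1+O(\eta))N(\mu(f\chi_v)+Z_v)$, and \ref{G:link} follows.

\medskip
\textbf{Step 3:} Individual weights.
\medskip

The conditional probability that $A_{j+1}=B$ is at most $2\nu^j_B$. Together with $\E\nu^j=\mu$, this gives the first two assertions of \ref{G:atoms}. Now let $B\cap B'=\0$. The conditional probability that $A_{j+1}$ meets both sets is $O(k^2/N^2)$, so
\[
\frac{1-q_j(B\cup B')}{(1-q_j(B))(1-q_j(B'))}\,\leq\,1+O(k^2/N^2).
\]
It follows that $\E[\nu^j_B\nu^j_{B'}]\leq2\mu_B\mu_{B'}$ for all $j$. For $i<j$, the martingale property gives
\[
\E\big[\one\{A_{i+1}=B\}\,\nu^j_{B'}\big]\,=\,\E\big[\one\{A_{i+1}=B\}\,\nu^{i+1}_{B'}\big]\,\leq\,4\,\E[\nu^i_B\nu^i_{B'}]\,\leq\,8\mu_B\mu_{B'},
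\]
and hence $\P[A_{i+1}=B,\,A_{j+1}=B']\leq16\mu_B\mu_{B'}$. Since $B\neq B'$, expanding the product $x_Bx_{B'}$ proves the last assertion.
\end{proof}

\subsection{A reweighting argument}\label{subsec:reweight}

We next choose a suitable outcome of the process and correct its degrees. For use in \S\ref{subsec:reduction}, we also keep track of a cost. Fix a symmetric function $\gamma(B,B')\geq0$ that vanishes on intersecting pairs, and write $\gamma(z)\defeq\sum_{B,B'}z_Bz_{B'}\gamma(B,B')$ for a measure $z$.

\begin{lemma}\label{lemma:step}
Suppose that $E\leq N^{7/10}$, let $y$ be a measure, and put
\[
\epsilon\,\defeq\,k^2\eta+k^{9/2}V_{a+1}^{-1/2}.
\]
There is a continuation $(A_1,\ldots,A_t,\mu')$ such that the state $(N',\mu',T')$, with parameters $E'$ and $V'_j$, satisfies the following.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{st:reg} It is $(1+O(\epsilon))L$-regular.
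\item\label{st:err} $E'\leq(1+O(\eta))E+O(k^2\sqrt{V_a})$.
\item\label{st:var} $V'_a\leq0.99\,V_a$ and $V'_{a+1}\leq0.99\,V_{a+1}$.
\item\label{st:cost} $\gamma\big(y+\sum_j\delta_{A_j}+N'\mu'\big)=O\big(\gamma(y+N\mu)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\epsilon\leq C_1^{-1/4}+C_0^{-1/2}$ is small. Split $\cW$ into the \textbf{rigid} subspace $\cR$, spanned by $w_1,\ldots,w_a$, and the \textbf{soft} subspace $\cS$, spanned by $w_{a+1},\ldots,w_m$. Take the random continuation from Lemma~\ref{lemma:greedy}. For $w\in\R^T$, let $\bar w$ agree with $w$ on $T'$ and vanish elsewhere. Put
\[
\cU\,\defeq\,\{u\in\R^T\,:\,u=\bar u\text{ and }u\perp\cW\}.
\]
Let $\te$ and $\tG$ be the error vector and the matrix of the state $(N',\nu,T')$, extended by zeros to $T$.

By \ref{G:pairs}, $\|\te\|_\infty=O(\eta)$, and on $T'$ we have $\tG=\diag(1+\te)+\tK$ with $\tK_{uv}=K_{uv}/\theta+O(\eta/N)$. Every $u\perp\cW$ satisfies $\ip{u}{Ku}\geq-(1/4+\eta)\|u\|^2$ by \eqref{eq:G}. Since $|T'|\leq2kN$, we obtain
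\begin{equation}\label{eq:U}
\ip{u}{\tG u}\,\geq\,\Big(1-\frac1{4\theta}-O(k\eta)\Big)\|u\|^2\,\geq\,\frac12\|u\|^2\qquad\text{for all }u\in\cU.
\end{equation}

\medskip
\textbf{Step 1:} Choosing an outcome.
\medskip

We claim that, with positive probability, all of the following hold.
\begin{enumerate}[label={\normalfont(P\arabic*)}]
\item\label{P:rigid} $\sum_{i\leq a}\ip{w_i}{\tG w_i}\leq0.96\,V_a/N$.
\item\label{P:soft} $\frac12\|w\|_G^2\leq\ip{w}{\tG w}\leq0.96\,\|w\|_G^2$ for all $w\in\cS$.
\item\label{P:norm} $\|\bar w\|^2=(\theta+O(\eta))\|w\|^2$ for all $w\in\cW$.
\item\label{P:noise} $|\ip{w}{\te-e}|=O(k^2)\,\|w\|_G$ for all $w\in\cW$.
\item\label{P:cross} $|\ip{u}{\tG w}|=O(k\eta)\,\|u\|\,\|w\|_G$ for all $u\in\cU$ and $w\in\cW$.
\item\label{P:cost} $\gamma(y+x)=O(\gamma(y+N\mu))$, where $x$ is the measure in \ref{G:atoms}.
\end{enumerate}

Since $\ip{w_i}{\tG w_i}\leq N'\nu(\phi_i^2)$, the left side of \ref{P:rigid} has mean at most $1.01\,\theta V_a/N\leq0.92\,V_a/N$ by \ref{G:atoms}. So \ref{P:rigid} holds with probability at least $0.04$. We show that each of the other five properties fails with probability at most $0.001$. In each case this is an application of Markov's inequality, and for \ref{P:cost} it is immediate from \ref{G:atoms}.

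For \ref{P:soft}, we may assume $a<m$. The functions $\psi_i\defeq\sqrt{N/\sigma_i}\,\phi_i$ with $a<i\leq m$ are orthonormal in $L^2(\mu)$ and have mean zero. By Lemma~\ref{lemma:spectral}, $\sum_i\psi_i^2=O(k^3/\sigma_{a+1})$ pointwise. Therefore \ref{G:var} gives
\[
\E\sum_{i,j}\big(\nu(\psi_i\psi_j)-\mu(\psi_i\psi_j)\big)^2=O\Big(\frac{k^5m}{N\sigma_{a+1}}\Big)=O\Big(\frac{k^9}{\Lambda}\Big),\qquad\E\sum_i\nu(\psi_i)^2=O\Big(\frac{k^4}{N}\Big).
\]
Both bounds are small. With probability at least $0.999$, the covariance matrix of the $\psi_i$ under $\nu$ is thus within $0.05$ of the identity in operator norm. Then $\ip{w}{\tG w}$ lies between $0.95\,\theta\|w\|_G^2$ and $1.05\,\theta\|w\|_G^2$ for all $w\in\cS$.

For \ref{P:norm}, let $F(B)$ be the $m\times m$ matrix with entries $\sum_{v\in B\cap T}w_i(v)w_j(v)$. The Gram matrix of $\bar w_1,\ldots,\bar w_m$ is $I-\sum_sF(A_s)$. The matrix $N\mu(F)$ has entries $\ip{w_i}{\diag(1+e)w_j}$, so $t\mu(F)$ is within $\eta$ of $(1-\theta)I$ in operator norm. By \eqref{eq:leverage}, the Frobenius norm of $F(B)$ is $O(k^2/N)$. By \ref{G:var}, the expected squared Frobenius norm of $\sum_sF(A_s)-t\mu(F)$ is therefore $O(k^6/N)=O(\eta^2)$.

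For \ref{P:noise}, we use that the $A_j$ are disjoint and that $N=N'+t$. This gives the identity
\[
\xi_i\,\defeq\,\ip{w_i}{\te-e}\,=\,N'\nu(w_i)+\sum_jw_i(A_j)-N\mu(w_i)\,=\,N'\nu(\phi_i)+\sum_j\phi_i(A_j).
\]
By \ref{G:var}, $\E\xi_i^2=O(k^2\sigma_i)$. Hence $\xi_i=0$ when $\sigma_i=0$, and the sum of $\xi_i^2/\sigma_i$ over the other $i\leq m$ has mean $O(k^4)$. The Cauchy--Schwarz inequality now gives \ref{P:noise}.

For \ref{P:cross}, let $\zeta_i$ be the restriction of $\tG w_i-Gw_i$ to $T'$. Its coordinate at $v$ is
\[
N'\nu(\phi_i\chi_v)-N\mu(\phi_i\chi_v)-N'\nu[v]\,\nu(\phi_i).
\]
Since $N\mu(\phi_i\chi_v)=\sigma_iw_i(v)$, properties \ref{G:var} and \ref{G:link} yield
\[
\E\|\zeta_i\|^2\,=\,O(k^3\sigma_i/N+\eta^2\sigma_i^2)\,=\,O(\eta^2\sigma_i).
\]
So $\zeta_i=0$ when $\sigma_i=0$, and the sum of $\|\zeta_i\|^2/\sigma_i$ over the other $i\leq m$ has mean $O(k^2\eta^2)$. As $\ip{u}{\tG w_i}=\ip{u}{\zeta_i}$ for $u\in\cU$, the Cauchy--Schwarz inequality gives \ref{P:cross}. This proves the claim, and we fix an outcome satisfying \ref{P:rigid}--\ref{P:cost}.

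\medskip
\textbf{Step 2:} The correction.
\medskip

By \eqref{eq:U}, \ref{P:soft}, and \ref{P:cross},
\begin{equation}\label{eq:coercive}
\ip{w+u}{\tG(w+u)}\,\geq\,\tfrac14\big(\|w\|_G^2+\|u\|^2\big)\qquad\text{for all }w\in\cS,\ u\in\cU.
\end{equation}
In particular, $\tG$ defines a positive definite form on $\cS\oplus\cU$. Hence there is $g=w+u$, with $w\in\cS$ and $u\in\cU$, such that the vector $e'\defeq\te+\tG g$ satisfies
\begin{equation}\label{eq:solve}
e'-e\perp\cS\qquad\text{and}\qquad e'\perp\cU.
\end{equation}
From \eqref{eq:solve} we get $\ip{g}{\tG g}=\ip{w}{e-\te}-\ip{u}{\te}$. Since $\|\te\|=O(\eta\sqrt{kN})$ and $k^2\leq\eta\sqrt{kN}$, it follows from \eqref{eq:coercive} and \ref{P:noise} that
\begin{equation}\label{eq:u}
\|u\|\,=\,O(\eta\sqrt{kN}),\qquad\text{and so}\qquad k\eta\|u\|=O(k^2).
\end{equation}
Here we used $\eta^2\sqrt N=1$. From \eqref{eq:solve} we also get $\ip{w}{\tG w}=\ip{w}{e-\te}-\ip{u}{\tG w}$. Using \ref{P:soft}, \ref{P:noise}, \ref{P:cross}, and then Lemma~\ref{lemma:spectral}\ref{sp:gap}, we conclude that
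\begin{equation}\label{eq:w}
\|w\|_G\,=\,O(k^2)\qquad\text{and}\qquad\|w\|\,=\,O\big(k^3\sqrt{N/V_{a+1}}\big).
\end{equation}

We now bound $e'$. Let $z\in\cR$ be a unit vector. Both $\|z\|_G^2$ and, by \ref{P:rigid}, $\ip{z}{\tG z}$ are at most $V_a/N$. Therefore
\[
|\ip{z}{e'-e}|\,\leq\,|\ip{z}{\te-e}|+|\ip{z}{\tG w}|+|\ip{z}{\tG u}|\,=\,O\big(k^2\sqrt{V_a/N}\big).
\]
The first term is bounded by \ref{P:noise}, and the third by \ref{P:cross} and \eqref{eq:u}. The second is bounded by the Cauchy--Schwarz inequality for $\tG$, together with \ref{P:soft} and \eqref{eq:w}. If $P$ is the orthogonal projection onto $\cW$, this estimate and \eqref{eq:solve} give
\[
\|Pe'\|\,\leq\,\|e\|+O\big(k^2\sqrt{V_a/N}\big).
\]
The vector $e'$ is supported on $T'$ and orthogonal to $\cU$, so $e'=\bar p$ for some $p\in\cW$. Thus $\|e'\|^2=\ip{p}{Pe'}$, while $\sqrt\theta\,\|p\|\leq(1+O(\eta))\|e'\|$ by \ref{P:norm}. Hence $\sqrt\theta\,\|e'\|\leq(1+O(\eta))\|Pe'\|$, that is,
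\begin{equation}\label{eq:newE}
\sqrt{N'}\,\|e'\|\,\leq\,(1+O(\eta))E+O\big(k^2\sqrt{V_a}\big).
\end{equation}
The right side is $O(N^{7/10})$, because $k^2\sqrt\Lambda\leq N^{7/10}$. By Lemma~\ref{lemma:spectral}\ref{sp:sup} and $\sqrt k\leq N^{1/30}$,
\begin{equation}\label{eq:newsup}
\|e'\|_\infty\,\leq\,\|p\|_\infty\,=\,O\big(\sqrt k\,N^{-3/10}\big)\,=\,O(N^{-4/15})\,\leq\,\eta.
\end{equation}

\medskip
\textbf{Step 3:} The new state.
\medskip

For $v\in T'$ we have $(1+\te(v))g(v)=e'(v)-\te(v)-\sum_{v'\in T'}\tK_{vv'}g(v')$. By \eqref{eq:u}, \eqref{eq:w}, and \eqref{eq:newsup},
\[
|g(v)|\,=\,O\big(\eta+\sqrt{k/N}\,\|g\|\big)\,=\,O(\epsilon/k).
\]
The members of $\supp\nu$ meet $T$ only in $T'$. Therefore
\[
\mu'_B\,\defeq\,\nu_B\big(1+g(B)-\nu(g)\big)\,=\,(1+O(\epsilon))\,\nu_B
\]
defines a probability measure. By the definition of $\tG$, the error vector of $(N',\mu',T')$ is $\te+\tG g=e'$. Now \ref{st:reg} follows from \ref{G:upper} and \eqref{eq:newsup}, part \ref{st:err} is \eqref{eq:newE}, and \ref{st:cost} follows from \ref{P:cost}.

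It remains to prove \ref{st:var}. Let $j\in\{a,a+1\}$. If $V_j=N/2$, then $V'_j\leq N'/2\leq0.91\,V_j$. Otherwise $j\leq m$, and \ref{P:rigid} and \ref{P:soft} give $\sum_{i\leq j}\ip{w_i}{\tG w_i}\leq0.96\,V_j/N$. Passing from $\nu$ to $\mu'$ increases every variance by a factor of at most $1+O(\epsilon)$. Ky Fan's principle, applied to $\bar w_1,\ldots,\bar w_j$ with the help of \ref{P:norm}, yields
\[
V'_j\,\leq\,N'\cdot\frac{1+O(\epsilon)}{\theta-O(\eta)}\cdot\frac{0.96\,V_j}{N}\,\leq\,0.99\,V_j.\qedhere
\]
\end{proof}

\subsection{Iteration}\label{subsec:iteration}

Repeating Lemma~\ref{lemma:step} gives a version of Theorem~\ref{theo:match} for sets of bounded size.

\begin{theo}\label{theo:bounded}
There is a universal integer $b\geq1$ with the following property. Let $N_0$ be a positive integer, and let $\mu$ be a probability measure on nonempty sets of size at most $k$. Suppose that $\mu[S]\leq(2/N_0)^{|S|}$ for all $S$, and that each $v$ has $\mu[v]=1/N_0$ or $\mu[v]\leq1/(2N_0)$. Then for every symmetric function $\gamma\geq0$ there are $n\geq N_0-bk^{15}$ pairwise disjoint sets $B_1,\ldots,B_n\in\supp\mu$ with
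\[
\sum_{i\neq j}\gamma(B_i,B_j)\,\leq\,N_0^b\,\gamma(\mu).
\]
\end{theo}

\begin{proof}
We may assume that $\gamma$ vanishes on intersecting pairs. Taking $b\geq C_1$, we may also assume that $N_0\geq N_*$. Start from the state $(N_0,\mu,\{v:\mu[v]=1/N_0\})$, which is $2$-regular and has $E=0$. Apply Lemma~\ref{lemma:step} for as long as the current state has $N\geq N_*$, $L\leq4$, and $E\leq N^{7/10}$. In each round, let $y$ be the sum of the unit masses at the sets chosen so far. All the chosen sets are pairwise disjoint members of $\supp\mu$.

By \ref{st:var}, the index $a$ never decreases, and by Lemma~\ref{lemma:spectral} it takes $O(k^2)$ values. During a run of rounds with the same $a$, we have $V_a\leq\Lambda<V_{a+1}$, and both $V_a$ and $V_{a+1}$ shrink by a factor of $0.99$ or less in each round. The parameter $N$ also decreases geometrically. Summing geometric series over all the rounds performed, we obtain
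\[
\sum\sqrt{V_a}=O\big(k^2\sqrt\Lambda\big),\qquad\sum V_{a+1}^{-1/2}=O\big(k^2/\sqrt\Lambda\big),\qquad\sum\eta=O\big(N_*^{-1/4}\big).
\]
Hence $\sum\epsilon=O(C_1^{-1/4}+C_0^{-1/2})$. By \ref{st:reg} and \ref{st:err}, every state that we reach, including the last one, has $L\leq4$ and
\[
E\,=\,O\big(k^4\sqrt\Lambda\big)\,=\,O\big(\sqrt{C_0}\,k^{21/2}\big)\,\leq\,N_*^{7/10}.
\]
So the iteration stops only when $N<N_*$, and by then more than $N_0-C_1k^{15}$ sets have been chosen. There are $O(\log N_0)$ rounds, so \ref{st:cost} bounds the cost of these sets by $N_0^{O(1)}\gamma(N_0\mu)=N_0^{O(1)}\gamma(\mu)$.
\end{proof}

\subsection{Reduction to small sets}\label{subsec:reduction}

The VC-dimension enters only now. It implies that a spread random set typically contains just $O(d)$ elements of non-negligible probability. The cost function will prevent collisions at all the other elements.

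\begin{lemma}\label{lemma:VC}
Let $\VC(\cH)\leq d$, let $\kappa\geq10d$, and let $A$ be a $\kappa$-spread random member of $\cH$. For an integer $j\geq1$, put $X_j\defeq\{v:\P[v\in A]\geq\kappa^{-j}\}$. Then
\[
\E|A\cap X_j|\,\leq\,3dj\qquad\text{and}\qquad\P\big[|A\cap X_j|>2dj\big]\,\leq\,1/\kappa.
\]
\end{lemma}

\begin{proof}
Write $|X_j|+1=\kappa^z$. By the Sauer--Shelah lemma, $A\cap X_j$ takes at most $\kappa^{dz}$ values. Each value $S$ has probability at most $\kappa^{-|S|}$, so
\begin{equation}\label{eq:tail}
\P\big[|A\cap X_j|\geq dz+s\big]\,\leq\,\kappa^{-s}\qquad\text{for all real }s\geq0.
\end{equation}
Integrating gives $\E|A\cap X_j|\leq dz+1$. On the other hand, $\E|A\cap X_j|\geq\kappa^{-j}|X_j|\geq\kappa^{z-j}-1$. If $z\geq2j$, then $dz+2\geq\kappa^{z/2}\geq10d\cdot10^{z/2-1}\geq5dz$, which is impossible. So $z<2j$. This gives the first bound, and the second follows from \eqref{eq:tail} with $s=1$.
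\end{proof}

We can now prove Theorem~\ref{theo:match}, whose statement we recall.

\begin{again}{theo:match}
There is a universal constant $C>0$ such that every $\kappa$-spread family $\cH$ of nonempty sets with $\VC(\cH)\leq d$ has at least $\kappa-Cd^{15}$ pairwise disjoint members.
\end{again}

\begin{proof}
Let $b$ be the constant from Theorem~\ref{theo:bounded}, and put $h\defeq b+2$. Rounding down and taking $C$ large, we may assume that $\kappa$ is an integer with $\kappa\geq6d(h+1)$. Let $A$ be a $\kappa$-spread random member of $\cH$, and let $Y\defeq X_h$ in the notation of Lemma~\ref{lemma:VC}. The probability that two independent copies of $A$ meet outside $Y$ is at most
\[
\sum_{v\notin Y}\P[v\in A]^2\,\leq\,\sum_{j\geq h}\kappa^{-j}\,\E|A\cap X_{j+1}|\,\leq\,\sum_{j\geq h}3d(j+1)\kappa^{-j}\,\leq\,\kappa^{-b-1}.
\]
From now on, condition $A$ on the event $|A\cap Y|\leq2dh$, which has probability at least $1-1/\kappa$. With $N_0\defeq\kappa-1$, the set $A$ is now $N_0$-spread. Two independent copies of it meet outside $Y$ with probability at most $4\kappa^{-b-1}<N_0^{-b}$.

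Next we make the large degrees equal. The set $T\defeq\{v\in Y:\P[v\in A]>1/(2N_0)\}$ has at most $4dhN_0$ elements. Split it into at most $4dh$ groups of size at most $N_0$, and add one more group consisting of $N_0$ new elements. Form a random set $W$ by selecting at most one element from each group, independently of $A$ and of the other groups, so that $v$ is selected with probability
\[
\frac{1/N_0-\P[v\in A]}{1-\P[v\in A]}\,\in\,[0,\,1/N_0].
\]
Then $W$ is $N_0$-spread and always contains a new element. Let $\mu$ be the distribution of $B\defeq(A\cap Y)\cup W$. This set is nonempty and has at most $k\defeq6dh+1$ elements. Elements of the groups have $\mu[v]=1/N_0$, and all others have $\mu[v]\leq1/(2N_0)$. Furthermore,
\[
\mu[S]\,\leq\,\sum_{S'\subseteq S}\P[S'\subseteq A]\,\P[S\setminus S'\subseteq W]\,\leq\,(2/N_0)^{|S|}.
\]

A \textbf{lift} of $B'\in\supp\mu$ is a sample of $A$ conditioned on $B=B'$. Let $\gamma(B',B'')$ be the probability that independent lifts of $B'$ and $B''$ meet outside $Y$. Then $\gamma(\mu)<N_0^{-b}$. Theorem~\ref{theo:bounded} provides $n\geq N_0-bk^{15}=\kappa-O(d^{15})$ pairwise disjoint sets $B_1,\ldots,B_n$ with $\sum_{i\neq j}\gamma(B_i,B_j)<1$. Take independent lifts of these sets. No two lifts meet inside $Y$, and with positive probability no two meet outside $Y$. In that case the lifts, being nonempty, are $n$ distinct and pairwise disjoint members of $\cH$.
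\end{proof}

\section{Sunflowers with many petals: Proof of Theorem~\ref{theo:main}}\label{sec:main}

We pass to a spread link in the usual way, as in \cite{ALWZ,BCW}. Here is the statement once more.

\begin{again}{theo:main}
There is a universal constant $C>0$ such that every $\ell$-bounded family $\cH$ with $\VC(\cH)\leq d$ and $|\cH|^{1/\ell}>r+Cd^{15}$ contains an $r$-sunflower.
\end{again}

\begin{proof}
Let $C$ be the constant from Theorem~\ref{theo:match}, and put $\kappa\defeq r+Cd^{15}$. Enlarge each member of $\cH$ to size exactly $\ell$ by adding elements that belong to no other member. Pairwise intersections do not change. The VC-dimension remains at most $d$, since a shattered set containing one of the new elements is a singleton.

For a set $K$, let $\cH_K\defeq\{A\setminus K:K\subseteq A\in\cH\}$. Choose an inclusion-maximal subset $K$ of the ground set with $|\cH_K|>\kappa^{\ell-|K|}$. This is possible because $K=\0$ qualifies. We have $|K|<\ell$, so the members of $\cH_K$ are nonempty. By maximality, every nonempty $S$ disjoint from $K$ satisfies
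\[
|\cH_{K\cup S}|\,\leq\,\kappa^{\ell-|K|-|S|}\,<\,\kappa^{-|S|}\,|\cH_K|.
\]
Hence a uniformly random member of $\cH_K$ is $\kappa$-spread. Since $\VC(\cH_K)\leq d$, Theorem~\ref{theo:match} gives $r$ pairwise disjoint members of $\cH_K$. Their unions with $K$ form an $r$-sunflower in $\cH$.
\end{proof}

\section{Spread families with small matchings: Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

The construction uses rare sets that enlarge a fractional matching but do not fit into a large integral one.

\begin{again}{theo:lower}
For every $d\geq4$ and every sufficiently large integer $\kappa$, there is a $\kappa$-spread family of nonempty sets of size at most $d$ that has at most $\kappa-\lfloor d/4\rfloor$ pairwise disjoint members.
\end{again}

\begin{proof}
Let $m\defeq\lfloor d/4\rfloor$ and $\kappa\geq(2m+1)^{2m+1}$. Take disjoint sets $Y_0,Y_1,\ldots,Y_{2m}$ with $|Y_0|=\kappa-m$ and $|Y_i|=\kappa+m$ for $i\geq1$. A set of type $0$ has exactly one element in each $Y_j$. For $1\leq i\leq2m$, a set of type $i$ has no element in $Y_0$, has $2m+1$ elements in $Y_i$, and has one element in each remaining $Y_j$. Let $\cH$ consist of the sets of all these types. Their sizes are at most $4m\leq d$.

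Among any $\kappa-m+1$ pairwise disjoint members, one must avoid $Y_0$ and so have some type $i\geq1$. Together they would then contain at least $(\kappa-m)+(2m+1)>|Y_i|$ elements of $Y_i$. So $\cH$ has at most $\kappa-m$ pairwise disjoint members.

Choose type $0$ with probability $1-m/\kappa$ and each other type with probability $1/(2\kappa)$. Let $A$ be a uniformly random set of the chosen type. If $S$ meets $Y_0$, then $S\subseteq A$ forces type $0$, and $\P[S\subseteq A]\leq\kappa^{-1}(\kappa+m)^{1-|S|}$. If $S$ has at least two elements in some $Y_i$ with $i\geq1$, then $S\subseteq A$ forces type $i$, and
\[
\P[S\subseteq A]\,\leq\,\frac{(2m+1)^{2m+1}}{2\kappa}\,(\kappa+m)^{-|S|}.
\]
In the remaining case,
\[
\P[S\subseteq A]\,=\,\Big(1+\frac{m|S|}{\kappa}\Big)(\kappa+m)^{-|S|}\,\leq\,\Big(\frac{1+m/\kappa}{\kappa+m}\Big)^{|S|}.
\]
All three bounds are at most $\kappa^{-|S|}$, so $\cH$ is $\kappa$-spread.
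\end{proof}

\end{document}
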